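\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rankest}{\textsf{Rank-Estimator}}
\newcommand{\aps}{\textsf{APS-Estimator}}

\title{Estimating the Size of the Union of Delphic Sets:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of approximating $|S_1\cup\dots\cup S_M|$ when the sets
$S_i\subseteq\Omega$ arrive in a stream and are accessed through size, sampling,
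and membership queries. Meel, Vinodchandran, and Chakraborty obtained an
$(\eps,\delta)$-approximation with space $O(R\log|\Omega|)$ and update time
$O(R\log R\cdot\log(M/\delta)\cdot\log|\Omega|)$, where
$R=\eps^{-2}\log(M/\delta)$.

We give a simpler proof of their theorem. Our algorithm draws the same number of
independent samples from every set, gives each sample a random rank, and keeps
those of smallest rank. The analysis consists of a deterministic observation,
one expectation, and the Chernoff bound. There is no sampling rate to adapt, no
coupling, and no coupon collector argument. The worst-case update time also
improves, to $O(R\log|\Omega|)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many counting problems ask for the size of a union of sets, each of which is easy
to handle on its own. In Klee's measure problem the sets are axis-aligned boxes.
In test coverage estimation each set holds the combinations of parameter values
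exercised by one test. In DNF counting each set holds the assignments satisfying
one term. The usual aim is an \emph{$(\eps,\delta)$-approximation} of the size $N$
of the union, that is, a random number $Z$ with
$\Pr[|Z-N|\le\eps N]\ge1-\delta$.

Meel, Vinodchandran, and Chakraborty~\cite{MVC} isolated what these examples have
in common and solved all three with one streaming algorithm. The purpose of this
paper is to prove their main theorem with fewer ingredients.

\subsection{Our Results}

We work in the model of~\cite{MVC}, and write $\Omega$ for its finite universe
$\Omega_n$.

\begin{definition}\label{def:delphic}
A family of subsets of $\Omega$ is \emph{Delphic} if each member $S$ supports
three queries in $O(\log|\Omega|)$ time: report $|S|$, return a fresh uniform
sample from $S$, and decide whether a given $x$ lies in $S$.
\end{definition}

\begin{problem}\label{prob:delphic}
The input consists of $\eps,\delta\in(0,1]$ and a stream
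$\langle S_1,\dots,S_M\rangle$ of sets from a Delphic family. Using only these
three queries on the current set, compute an $(\eps,\delta)$-approximation of
$N=|S_1\cup\dots\cup S_M|$.
\end{problem}

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $R=\eps^{-2}\log(M/\delta)$. Problem~\ref{prob:delphic} can be solved in one
pass with worst-case space $O(R\log|\Omega|)$ and worst-case update time
$O(R\log|\Omega|)$.
\end{restatable}

This implies the main theorem of~\cite{MVC}, which asserts the existence of an
algorithm with the same space bound and with an update time larger by a factor of
$\log R\cdot\log(M/\delta)$. The applications in~\cite{MVC} use that theorem as a
black box, so they inherit the smaller update time. We obtain the simpler proof
by replacing their algorithm, \aps, with a different one, \rankest.

\subsection{Techniques}

\aps\ samples the union at a rate $p$, halves $p$ whenever its sketch $\X$ fills
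up, and reports $|\X|/p$. Two features of this design complicate the analysis.
First, $|\X|$ and $p$ are dependent random variables. The proof therefore
introduces a sample for every possible rate and sums tail bounds over the rates.
Second, each update needs a binomially distributed number of \emph{distinct}
elements, and collecting them can fail. This calls for a coupon collector bound,
an idealized second algorithm, and a coupling between the two.

We avoid both features. From every set $S$, large or small, we draw exactly $2k$
samples with replacement. Each receives the rank $u/|S|$, where for this overview
$u$ is uniform in $[0,1]$. For $x\in S$ and $t\le1/N$, a given sample equals $x$
and has rank at most $t$ with probability
\[
\frac1{|S|}\cdot t|S|=t,
\]
whatever the size of $S$. As in~\cite{MVC}, a sample dies when a later set
contains it, so each element is represented only through the last set in which it
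appears. Thus about $2ktN$ surviving samples have rank at most $t$, and the
$k$-th smallest surviving rank is about $1/(2N)$.

A sketch of $k$ samples cannot maintain this rank, since a sample discarded for
lack of room may return to the lowest $k$ when others die. The key point is that
the sketch does maintain, exactly, the \emph{smallest value $T$ that this rank has
ever taken}. We compute the estimate from $T$ alone. Whether $T$ is too small or
too large is then decided by counting samples below two fixed thresholds, and
these counts are sums of independent indicators.

\paragraph{Organization.}
Section~\ref{sec:related} reviews earlier proofs and the sources of our ideas,
and Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:delphic} contains
the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:smaller} adds an
optional refinement, and Section~\ref{sec:conclusion} concludes.

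\section{Related Work}\label{sec:related}

Estimating a union through size, sampling, and membership queries goes back to
Karp and Luby~\cite{KL83}, as does the device of charging each element to one
canonical set containing it. The streaming rule of removing the stored elements
of the new set and then sampling that set afresh is from~\cite{MVC}. We keep this
rule, as well as their union bound over the rounds. The proof in the 2026 revision
of~\cite{MVC} builds on an argument of Aggarwal and Obremski, published
in~\cite{SACMO23}.

Later algorithms remove the dependence on $M$ at the price of further factors of
$\log|\Omega|$~\cite{MCV22,NVGMPC24}, so their bounds are incomparable with
Theorem~\ref{thm:main}. Sampling with replacement has been used before, with a
Poisson number of samples~\cite{SACMO23,NVGMPC24,BBCW26}, and this already avoids
coupon collecting. In particular, Bhore, Bringmann, Chan, and Wang~\cite{BBCW26}
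give a short analysis of removal and resampling when a suitable rate is supplied.
These approaches must still find a rate and account for the randomness of that
choice.

For streams of singletons, Chakraborty, Vinodchandran, and Meel~\cite{CVM22}
specialized \aps\ to what is now called the CVM algorithm. Karayel, Watt, Khu,
Meel, and Tan~\cite{KWKMT25} simplified its analysis by means of a functional
probabilistic invariant. The algorithm closest to ours is Knuth's variant of
CVM~\cite{Knuth23}, also for singletons. It gives each occurrence a fresh uniform
number and keeps a bounded buffer below a decreasing cutoff.

Estimating a cardinality from the $k$-th smallest hash value, with an analysis at
two thresholds, appears in the work of Bar-Yossef, Jayram, Kumar, Sivakumar, and
Trevisan~\cite{BJKST02}. Dividing a uniform number by a weight is the ranking rule
of sequential Poisson sampling~\cite{Ohlsson98} and priority
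sampling~\cite{DLT07}. Our contribution is to apply this rule to a fixed number of
samples per set and to estimate from the running minimum alone, which makes the
two-threshold analysis work for Delphic sets.

\section{Notations and Preliminaries}\label{sec:prelim}

Let $[L]=\{1,\dots,L\}$ and $N_i=|S_1\cup\dots\cup S_i|$, so that $N_i\le N_M=N$.
As in~\cite{MVC}, the stream is fixed in advance, the algorithm knows $M$ (an upper
bound suffices), and the current input item does not count towards the space.
Space is measured in bits. An element of $\Omega$ occupies a word of
$O(\log|\Omega|)$ bits, and basic operations, including arithmetic on words, have
unit cost. Logarithms in complexity bounds are taken to be at least $1$.

Empty sets can be skipped, with output $0$ if nothing else arrives. We therefore
assume that $M\ge1$ and that every $S_i$ is nonempty.

The only tail inequality we need is the Chernoff bound
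\cite[Theorems~2.1 and~2.8]{JLR00}.

\begin{theorem}\label{thm:chernoff}
Let $C$ be a sum of independent $\{0,1\}$-valued random variables, let
$\mu=\E[C]$, and let $\lambda>0$. Then $\Pr[C\ge\mu+\lambda]$ and
$\Pr[C\le\mu-\lambda]$ are each at most $\exp(-\lambda^2/(2\mu+\lambda))$.
\end{theorem}

\section{The Algorithm}\label{sec:algorithm}

\subsection{Union of Delphic Sets}\label{sec:delphic}

For convenience, here is the statement again.

\mainthm*

\begin{algorithm}[ht]
\caption{\rankest}\label{alg:rank}
\begin{algorithmic}[1]
\State $k\gets\lceil18\,\eps^{-2}\ln((M+1)/\delta)\rceil$;\quad
       $L\gets$ the least power of two with $L\ge4|\Omega|/\eps$
\State $\X\gets\emptyset$;\quad $T\gets\infty$
\For{$i=1$ to $M$}
  \State Remove from $\X$ every pair $(x,r)$ with $x\in S_i$\label{line:remove}
  \For{$\ell=1$ to $2k$}
    \State Draw $x\in S_i$ and $u\in[L]$ uniformly and independently
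    \State Add the pair $(x,\lceil u/|S_i|\rceil)$ to $\X$
  \EndFor
  \State Keep only the $k$ pairs of smallest rank in $\X$, breaking ties
         arbitrarily\label{line:trim}
  \State $T\gets\min(T,\text{ largest rank in }\X)$
\EndFor
\State Output $L/(2T)$
\end{algorithmic}
\end{algorithm}

\begin{proof}
Consider Algorithm~\ref{alg:rank}. The \emph{rank} of a pair $(x,r)$ is the
integer $r$. The sketch $\X$ is a multiset: different draws count as different
pairs even if their values agree. At the end of every round, $\X$ has exactly $k$
pairs.

A pair $(x,r)$ drawn in round $j$ is \emph{alive} in round $i\ge j$ if $x$ belongs
to
\[
D_{j,i}=S_j\setminus(S_{j+1}\cup\dots\cup S_i).
\]
Thus line~\ref{line:remove} removes exactly the stored pairs that are no longer
alive. For real $t$, let $C_i(t)$ be the number of pairs of rank at most $t$ that
are alive in round $i$, \emph{whether or not they are still stored}.

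\begin{claim}\label{cl:record}
In every execution, $T\le t$ holds at the end if and only if $C_i(t)\ge k$ for
some $i$.
\end{claim}

\begin{proof}
If $T\le t$, then some round $i$ ends with $k$ pairs of rank at most $t$ in $\X$.
They are all alive, so $C_i(t)\ge k$.

If $T>t$, then in every round line~\ref{line:trim} keeps a pair of rank above $t$,
so it never discards a pair of rank at most $t$. Hence, after any round $i$, the
sketch holds all the pairs counted by $C_i(t)$ and at least one more. So
$C_i(t)<k$.
\end{proof}

\begin{claim}\label{cl:mean}
For fixed $0\le t\le L/N$, the count $C_i(t)$ is a sum of independent indicators,
and $\E[C_i(t)]=2k\lfloor t\rfloor N_i/L\le2k$.
\end{claim}

\begin{proof}
The pairs are drawn independently, and whether a pair is counted depends only on
its own $x$ and $u$. A pair from round $j\le i$ is counted exactly when
$x\in D_{j,i}$ and $u\le\lfloor t\rfloor|S_j|$. Since
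$\lfloor t\rfloor|S_j|\le tN\le L$, this has probability
\[
\frac{|D_{j,i}|}{|S_j|}\cdot\frac{\lfloor t\rfloor|S_j|}{L}
=\frac{\lfloor t\rfloor\,|D_{j,i}|}{L}.
\]
Each round draws $2k$ pairs, and $D_{1,i},\dots,D_{i,i}$ partition
$S_1\cup\dots\cup S_i$. Summing gives the claim.
\end{proof}

\paragraph{Correctness of \rankest.}
Define two thresholds, both at most $L/N$:
\[
a=\frac1{1+\eps}\cdot\frac L{2N},\qquad b=(1+\eps)\cdot\frac L{2N}.
\]
If $a<T\le b$, then the output lies between $N/(1+\eps)\ge(1-\eps)N$ and
$(1+\eps)N$, as required. By Claim~\ref{cl:mean}, together with $\eps\le1$ and
$L\ge4N/\eps$,
\[
\E[C_i(a)]\le\frac k{1+\eps}\le k-\frac{\eps k}2\quad\text{for all }i,
\qquad
\E[C_M(b)]\ge(1+\eps)k-\frac{2kN}L\ge k+\frac{\eps k}2.
\]
Apply Claim~\ref{cl:record}, and then Theorem~\ref{thm:chernoff} with
$\lambda=\eps k/2$ and $2\mu+\lambda\le9k/2$:
\[
\Pr[T\le a]+\Pr[T>b]
\le\sum_{i=1}^M\Pr[C_i(a)\ge k]+\Pr[C_M(b)<k]
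\le(M+1)\,e^{-\eps^2k/18}\le\delta.
\]

\paragraph{Space and Update Time Complexity.}
We may assume $\eps\ge1/(3|\Omega|)$. For smaller $\eps$, run the algorithm with
$1/(3|\Omega|)$ instead and round its output to the nearest integer, which gives
$N$ exactly with probability at least $1-\delta$. Hence $L\le24|\Omega|^2$, and a
pair occupies $O(\log|\Omega|)$ bits. At most $3k=O(R)$ pairs are stored at any
time, which gives the space bound.

An update makes one size query, at most $k$ membership queries, and $2k$ sampling
queries. Each of the $2k$ new ranks takes $\log_2L$ fair bits and one division.
Line~\ref{line:trim} takes $O(k)$ comparisons and moves in the worst case, by
linear-time selection~\cite{BFPRT73}. The total is $O(R\log|\Omega|)$. (For the
update time stated in~\cite{MVC}, it is enough to sort $\X$.)
\end{proof}

\subsection{A Smaller Sketch}\label{sec:smaller}

The theorem of~\cite{MVC} is stated in terms of $R$, but the threshold in their
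pseudocode is only $O(\eps^{-2}\log(1/\delta)+\log M)$. Our two claims also give
this finer bound if the last line of the algorithm is changed.

\begin{observation}
Theorem~\ref{thm:main} holds with $R$ replaced by $\eps^{-2}\log(1/\delta)+\log M$.
\end{observation}

\begin{proof}
Run Algorithm~\ref{alg:rank} with $L$ the least power of two satisfying
$L\ge4|\Omega|$, and with
\[
k=\left\lceil\max\left\{18\ln\frac{2(M+1)}\delta,\
\frac{12}{\eps^2}\ln\frac{12}\delta\right\}\right\rceil.
\]
If $T=1$ at the end, output $0$. Otherwise let $\tau$ be the largest power of two
strictly below $T$, and output $L\,C_M(\tau)/(2k\tau)$. Since $T>\tau$, the proof
of Claim~\ref{cl:record} shows that $C_M(\tau)$ is the number of stored pairs of
rank at most $\tau$, so this output can be computed.

The analysis above, with accuracy $1$ and failure probability $\delta/2$, gives
$L/(4N)<T\le L/N$ with probability at least $1-\delta/2$. In that case $T>1$, and
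$\tau$ is one of the at most three powers of two $t\ge1$ with $L/(8N)<t<L/N$. For
each such $t$, the count $C_M(t)$ has mean $\mu=2ktN/L\ge k/4$ by
Claim~\ref{cl:mean}, and so
\[
\Pr\bigl[|C_M(t)-\mu|\ge\eps\mu\bigr]\le2e^{-\eps^2k/12}\le\delta/6.
\]
The output is therefore within $\eps N$ of $N$, except with probability at most
$\delta/2+3\cdot\delta/6=\delta$. Space and update time are $O(k\log|\Omega|)$ as
before.
\end{proof}

\section{Conclusion and Future Outlook}\label{sec:conclusion}

The random draws of \rankest\ do not depend on the state of its sketch, and its
output is an explicit function of those draws. This reduces the theorem
of~\cite{MVC} to tail bounds at two thresholds. We close with two questions.

\begin{description}
\item[Dependence on $M$.] The stream length enters only through the union bound
for the event $T\le a$. Is there an equally short proof of the bounds
of~\cite{NVGMPC24}, which do not depend on $M$?
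\item[Sliding windows.] The running minimum relies on the fact that the union only
grows. Can ranks also simplify the algorithm of~\cite{BBCW26} for suffixes of the
stream?
\end{description}

\end{document}
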